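# General Factors without Constants: A Complete Dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the general factor problem, every vertex of a graph has a set of admissible degrees, and we look for a spanning subgraph that respects these sets. The problem is polynomial if no set has a gap of length two or more. The known converse assumes that edges can be forced into and out of the subgraph. We remove this assumption. For every finite family of degree constraints, we show that the problem is in P or NP-complete, on multigraphs and on simple graphs. In particular, this gives a dichotomy for $B$-factors of $r$-regular graphs for all $r$ and $B$, which was previously known for even $r$.

The classification contains a tractable class in which gaps may be arbitrarily long. It consists of the constraints that admit half of the degree, or two values next to it. This class remains tractable for non-symmetric constraints, and it becomes NP-complete if a single vertex may have unbounded degree.

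## 1 Introduction

Finding a subgraph with prescribed degrees is one of the oldest problems of graph theory. Its most general form is due to Lovász [18]. Every vertex $v$ comes with a set $B_v$ of integers, and the task is to find a set $F$ of edges with $\deg_F(v)\in B_v$ for all $v$. Equivalently, this is Boolean constraint satisfaction in which the constraints are symmetric and every variable occurs twice.

The complexity depends on the gaps of the sets. A set $B$ has a *long gap* if two consecutive elements of $B$ differ by at least three. Cornuéjols [5] gave a polynomial-time algorithm for instances without long gaps. Conversely, suppose that *constants* are available, that is, vertices of degree one that force their edge into or out of $F$. Then a long gap can be used to copy a variable, and the problem is as hard as the corresponding unrestricted satisfiability problem [5, 8, 18].

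Many natural factor problems have no constants. The best-known example asks whether an $r$-regular graph has a spanning subgraph with all degrees in a given set $B$. Here a long gap does not imply hardness. Kolisetty, Le, Volkovich and Yannakakis [14] proved a dichotomy for even $r$. It covers neither odd $r$ nor families of several constraints. Counting solutions, exactly or modulo two, has been classified for all finite symmetric families without constants [3, 10]. To our knowledge, the corresponding classification for the existence of a solution has remained open.

### 1.1 Our Contribution

We give this classification. A *degree constraint* is a pair $(d,B)$ with $d\ge1$ and $\emptyset\ne B\subseteq\{0,\dots,d\}$. We identify it with the relation that consists of all tuples in $\{0,1\}^d$ whose weight (number of ones) lies in $B$.

Let $\Gamma$ be a finite set of nonempty Boolean relations. An instance of $\mathrm{Factor}(\Gamma)$ is a graph in which every vertex carries a relation from $\Gamma$ whose arity is the degree of the vertex. A *solution* assigns $0$ or $1$ to the edges so that all vertices are satisfied. We ask whether a solution exists.

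Call a relation of arity $d$ *central* if it contains every tuple with weight in $C$, where $C$ is one of the following sets of integers:
$$\Big\{\frac d2\Big\},\qquad \Big\{\frac{d-1}2,\frac{d+1}2\Big\},\qquad \Big\{\frac d2-1,\frac d2+1\Big\}.$$
Nothing is assumed about the other tuples. A central relation may have long gaps, and it need not be symmetric. We begin with the algorithmic result.

**Theorem 1.** *For every finite set $\Gamma$ of central relations, $\mathrm{Factor}(\Gamma)$ is in P.*

This is the only class that has to be added to the evident ones. Call $\Gamma$ *Schaefer* if one of the operations $a\wedge b$, $a\vee b$, $\mathrm{maj}(a,b,c)$ and $a\oplus b\oplus c$, applied coordinatewise, preserves all relations in $\Gamma$.

**Theorem 2.** *Let $\Gamma$ be a finite set of degree constraints. Then $\mathrm{Factor}(\Gamma)$ is in P if*

- *(a) every instance has a solution, or*
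- *(b) no constraint in $\Gamma$ has a long gap, or*
- *(c) $\Gamma$ is Schaefer, or*
- *(d) every constraint in $\Gamma$ is central.*

*In all other cases it is NP-complete. The same holds on simple graphs, with (a) restricted to simple instances.*

For a single constraint the criterion is shorter.

**Corollary 3.** *Fix a degree constraint $(r,B)$. Deciding whether an $r$-regular graph has a $B$-factor is NP-complete if $B$ has a long gap, $(r,B)$ is not central, and at least one $r$-regular graph has no $B$-factor. Otherwise it is in P. This holds for multigraphs and for simple graphs.*

For example, Akbari and Kano [1] conjectured that for odd $r$, every $r$-regular graph has a $\{t,r-t\}$-factor. Axenovich and Rollin [2] gave counterexamples for odd $t$ with $(t+1)(t+2)\le r$. By Corollary 3, all these cases are NP-complete. The first of them is $\{1,6\}$-factors in $7$-regular graphs.

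Finally, the finiteness of $\Gamma$ in Theorem 1 is essential.

**Theorem 4.** *The general factor problem with central degree constraints is NP-complete, even if all vertices but one have degree at most $12$.*

Two limitations should be noted. First, condition (a) is not syntactic. One instance without a solution refutes it, but we give no procedure that decides it for a given $\Gamma$. The theorem of Kratochvíl, Savický and Tuza [15] on satisfiability with bounded occurrences has the same form. Second, Theorem 1 uses a non-constructive result of [17], and the degree of the polynomial depends on $\Gamma$.

### 1.2 Our Techniques

Colouring the edges of an Euler tour alternately, as Petersen did [21], satisfies all central relations of a connected instance unless a single parity condition fails. In that case some vertex has to use a tuple whose weight is outside its set $C$. We call such a vertex *exceptional*.

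**Example 1.** Let $\Gamma=\{(2,\{1\}),\,(6,\{0,3,6\})\}$. Take a vertex with three loops and subdivide $j$ of them once. A subdivided loop contributes exactly $1$ to the degree of the vertex, and any other loop contributes $0$ or $2$. For odd $j$, the vertex can have degree $3$. For $j=0$, there are solutions, but the vertex is exceptional in all of them. For $j=2$, there is no solution. The set $\Gamma$ satisfies (d) and none of (a), (b), (c). Adding a constant makes the problem NP-complete. ∎

**Few exceptional vertices suffice.** An exceptional vertex may force others to become exceptional. We show that this stays bounded in *unbreakable* graphs, where every small cut has a small side. The Balancing Lemma (Lemma 6) states that every solution can be changed into one with boundedly many exceptional vertices.

The proof keeps the solution on a set $K$ that is well connected to the rest of the graph, and recolours everything else. We first choose $K$ to have the right parity. If the recolouring fails, Tutte's factor theorem shows that almost all of the graph behaves like a flow network. We then choose $K$ again, this time with net flow zero.

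**The algorithm.** On unbreakable graphs we guess the exceptional vertices and solve a factor problem without long gaps. A theorem of Lokshtanov, Ramanujan, Saurabh and Zehavi [17] extends tractability to all graphs.

**Hardness.** We cut edges of an instance without a solution until it has one. This yields either both constants or the disequality relation. Forcing values with a minimal unsatisfiable instance is the idea behind [15]. Disequality reduces a constraint to its admissible values closest to $d/2$. If the constraint is not central, this gives a constant or a way to copy variables.

### 1.3 Further Related Work

Istrate [12] asked for an analogue of Schaefer's theorem [22] in which every variable occurs at most twice. In the presence of constants, Feder [8] reduced this question to $\Delta$-matroid relations. Tractable classes of $\Delta$-matroids are given in [7, 8, 13], and the weighted general factor problem is treated in [23]. A degree constraint with a long gap is not a $\Delta$-matroid, so these results do not cover Theorem 1.

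The closest work is [14]. For a single constraint of even arity, the values $d/2$ and $d/2\pm1$ already appear there as tractable cases. In that setting, either $B$ contains an even number and Petersen's 2-factor theorem applies, or all values are odd and parity decides. The difficulty in Theorem 1 comes from combining different constraints.

The MIT Hardness Group [20] classified the related orientation problems when constants or certain substitutes are available. For counting, Liu, Meng and Wang [16] recently classified all complex-valued Boolean Holant problems. Hardness of counting does not imply hardness of deciding existence, as perfect matchings show.

### 1.4 Organization

Section 2 fixes notation and states the results that we use. Section 3 proves Theorem 1. Section 4 proves Theorem 2, Corollary 3 and Theorem 4.

## 2 Preliminaries

Graphs may have loops and parallel edges unless they are called simple. Every edge consists of two *half-edges*, so a loop counts twice in the degree. In an instance, the half-edges at each vertex are numbered, and the relation is applied to their values in this order. Values outside $\{0,\dots,\deg(v)\}$ in a set $B_v$ are ignored.

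For disjoint vertex sets $U$ and $W$, let $e(U,W)$ be the number of edges between them. Let $e(U)$ be the number of edges inside $U$, and let $d(U)=e(U,V\setminus U)$. For a function $w$ on vertices, we write $w(U)=\sum_{v\in U}w(v)$. For all $U$ and $W$,
$$d(U\cup W)+d(U\cap W)\le d(U)+d(W),\qquad d(U\setminus W)+d(W\setminus U)\le d(U)+d(W).\tag{1}$$

A graph is *Eulerian* if it is connected and all degrees are even. Then every $d(U)$ is even. A graph is *$(s,c)$-edge-unbreakable* if $d(U)\le c$ implies $|U|\le s$ or $|V\setminus U|\le s$.

### 2.1 Signed Graphs and Colourings

In a *signed graph*, every edge is positive or negative. A *colouring* $x$ assigns $+1$ or $-1$ to each half-edge. The two halves of a positive edge get equal values, and those of a negative edge get opposite values. If all edges are positive, a colouring is just an assignment of two values to the edges.

Suppose that all degrees are even. The *excess* $y(v)$ of a vertex is half the sum of the values at $v$. It is an integer, and $v$ is *balanced* if $y(v)=0$.

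To *switch* $v$ is to negate all values at $v$ and to change the sign of every non-loop edge at $v$. This gives a bijection between the colourings of the old and the new signed graph. It negates $y(v)$ and leaves all other excesses unchanged.

**Lemma 5.** *If a signed Eulerian graph has a colouring with even total excess, then it has a colouring in which every vertex is balanced.*

*Proof.* A positive edge contributes $\pm1$ to the total excess, and a negative edge contributes $0$. So the number of positive edges is even. Follow an Euler tour, and give opposite values to the two half-edges by which it enters and leaves a vertex. From the first half of one edge to the first half of the next, the value changes exactly if the former edge is positive. Hence the colouring closes up consistently. ∎

### 2.2 Results That We Use

**Factors (Tutte [24]).** Let $H$ be a simple graph, and let $f$ be an integer function with $0\le f(v)\le\deg(v)$. For disjoint $S,T\subseteq V(H)$, call a component $Q$ of $H-(S\cup T)$ *odd* if $f(Q)+e(Q,T)$ is odd. Put
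$$\delta(S,T)=f(S)+\sum_{v\in T}\big(\deg(v)-f(v)\big)-e(S,T)-\#\{\text{odd components}\}.$$
Then $\delta(S,T)\equiv f(V(H))\pmod 2$. The graph $H$ has an $f$-factor if and only if $\delta(S,T)\ge0$ for all $S$ and $T$.

**Orientations (Hakimi [11]).** For an integer function $f$, a graph $H$ has an orientation with in-degrees $f$ if and only if $f(U)\ge e(U)$ for all $U$, with equality for $U=V(H)$.

**General factors (Cornuéjols [5]).** The general factor problem without long gaps is in P. This includes multigraphs, since we may subdivide every edge twice by vertices with the set $\{0,2\}$.

**Satisfiability (Schaefer [22]).** Consider conjunctions of constraints from a finite set $\Gamma$, with no bound on the number of occurrences. Their satisfiability problem is in P if $\Gamma$ is Schaefer. It is NP-complete if $\Gamma$ is not Schaefer, some relation excludes the all-zero tuple, and some relation excludes the all-one tuple.

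**Important cuts ([19, 4]; see [6, Section 8.2]).** Let $X$ and $Y$ be disjoint nonempty vertex sets of a graph $G$. Consider the sets $U$ with $X\subseteq U\subseteq V\setminus Y$ and $d(U)\le k$ such that every component of $G[U]$ meets $X$. At most $4^k$ of them are maximal under inclusion.

**Unbreakable structures (Lokshtanov et al. [17, Theorem 2]).** For our purposes, a structure is a graph with a fixed number of distinguished vertex sets. It is *$(s,c)$-unbreakable* if its vertices cannot be split into a set of size at most $c$ and two sets of size greater than $s$ with no edge between these two sets. For every formula $\psi$ of counting monadic second-order logic and every $c$, there is an $s$ with the following property. If $\psi$ can be decided in time $O(n^a)$, $a>4$, on $(s,c)$-unbreakable structures, then it can be decided in time $O(n^a)$ on all structures.

## 3 Central Relations

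Fix a colouring $x$ of a signed Eulerian graph. Call a vertex set $K$ *completable* if some colouring agrees with $x$ on all half-edges at vertices of $K$ and balances every vertex outside $K$. The following lemma is the core of Theorem 1. It does not mention relations.

**Lemma 6 (Balancing Lemma).** *For every $D\ge2$ there is a $c$ such that for every $s\ge1$ there is an $N$ with the following property. Let $G$ be an $(s,c)$-edge-unbreakable signed Eulerian graph of maximum degree at most $D$. Then every colouring of $G$ has a completable set of at most $N$ vertices.*

To apply [17], it is important that $c$ does not depend on $s$. We fix the constants now. Put
$$k(t)=t+2D(t+D+1),\qquad g(t)=(D+1)\,k(t)\,4^{k(t)}.$$
Let $h(b)$ be the result of applying $g$ exactly $2D+3$ times to $(D+1)b$. Put
$$c=2h\big((D+3)h(0)\big),\qquad N=2s(c+1)(D+1)^s.$$
In Sections 3.1 to 3.3, $G=(V,E)$ is a graph as in Lemma 6 with $n>N$ vertices, and $x$ is a colouring with excess $y$.

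### 3.1 Properties of Linked Sets

Call a vertex set *small* if it has at most $n/2$ elements. Unbreakability and $n>N$ give three facts, which we use without further reference.

- A small set $U$ with $d(U)\le c$ has at most $s$ elements.
- A union of at most $c+1$ sets of size at most $s$ is small.
- The vertices within distance $s$ of a set of size at most $s$ form a small set.

A *closure* of a small set $X$ is a small set $U\supseteq X$ that minimizes $d(U)$. A set is *linked* if it is small and is a closure of itself. Every closure is linked.

A *cell* is a closure $P$ of a single vertex $p$, which we call its *centre*. A cell satisfies $d(P)\le D$. It induces a connected subgraph, since otherwise the component of $p$ would have a smaller cut. We uncross cells in the manner of Gomory and Hu [9].

**Claim 7.** *Let $X$ be small with $d(X)\le c$, let $U$ be a closure of $X$, and let $P$ be a cell with centre $p$. If $p\in U$, then $U\cup P$ is a closure of $X$. If $p\notin U$ and $P\cap X=\emptyset$, then $U\setminus P$ is a closure of $X$.*

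*Proof.* Both $U$ and $P$ have at most $s$ elements, so all sets involved are small. In the first case, $p\in U\cap P$ gives $d(U\cap P)\ge d(P)$, and (1) yields $d(U\cup P)\le d(U)$. In the second case, $p\in P\setminus U$ gives $d(P\setminus U)\ge d(P)$, and (1) yields $d(U\setminus P)\le d(U)$. ∎

The set $V$ can be partitioned into cells. Indeed, consider a family of disjoint cells that misses a vertex $v$. Take a closure of $\{v\}$ and apply Claim 7 with each cell of the family in turn. The result is a cell with centre $v$ that contains or avoids each of the old cells. We add it and discard the cells that it contains. The union of the family has grown.

Fix such a partition. From now on, "cell" refers to its members, and a *block* is a union of cells.

**Claim 8.** *Let $X$ be small with $d(X)\le c$.*

1. *$X$ is contained in a small block $R$ with $d(R)\le(D+1)d(X)$.*
2. *If $X$ is a block, then it is contained in a linked block $R$ with $d(R)\le d(X)$.*

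*Proof.* For the first part, add to $X$ all cells that meet both $X$ and its complement. Cells are connected, so each of these contains an edge leaving $X$. Hence there are at most $d(X)$ of them.

For the second part, take a closure of $X$ and apply Claim 7 with every cell outside $X$. ∎

The next lemma says that a linked set can be extended by any cell outside a region with a bounded cut.

**Lemma 9.** *Let $K$ be linked, with $d(K)+D\le k$ and $k4^k\le c$. There is a small set $K^+\supseteq K$ with $d(K^+)\le k4^k$ such that $K\cup P$ is linked for every cell $P$ disjoint from $K^+$.*

*Proof.* If $K=\emptyset$, take $K^+=\emptyset$. Otherwise, let $\mathcal U$ be the family of small sets $U\supseteq K$ with $d(U)\le k$ such that every component of $G[U]$ meets $K$. It contains $K$. Let $K^+$ be its union.

Every member of $\mathcal U$ has at most $s$ vertices, and so lies within distance $s$ of $K$. Thus $K^+$ is small. It follows that $\mathcal U$ is exactly the family in the bound on important cuts, for $X=K$ and $Y=V\setminus K^+$. So $K^+$ is a union of at most $4^k$ members of $\mathcal U$, and $d(K^+)\le k4^k$.

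Let $P$ be a cell disjoint from $K^+$, and let $U$ be a closure of $K\cup P$. Then $d(U)\le k$. Let $U_1$ be the union of the components of $G[U]$ that meet $K$. We have $U_1\in\mathcal U$, so $P\subseteq U\setminus U_1$. Since $K$ and $P$ are linked,
$$d(U)=d(U_1)+d(U\setminus U_1)\ge d(K)+d(P)\ge d(K\cup P).$$
Hence $K\cup P$ is linked. ∎

### 3.2 Choosing the Set to Keep

We will use the next lemma once for parities and once for integers. For $a\in\mathbb Z_2$, let $|a|\in\{0,1\}$ be its representative.

**Lemma 10.** *Let $Z$ be small with $d(Z)\le b$, where $h(b)\le c$. Let $w$ be a function from $V$ to $\mathbb Z$ or to $\mathbb Z_2$ such that $|w(U)|\le d(U)+1$ for all $U\subseteq V\setminus Z$. Then there is a linked set $K\supseteq Z$ with $d(K)\le h(b)$ and $w(V\setminus K)=0$.*

*Proof.* We work in rounds. A round starts with a bound $t$ and a linked block $R\supseteq Z$ with $d(R)\le t$. For the first round, Claim 8 provides such a block with $t=(D+1)b$.

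Let $\sigma=w(V\setminus R)$, so $|\sigma|\le t+1$. Call $w(P)$ the *label* of a cell $P$. The labels of the cells outside $R$ sum to $\sigma$, and each has absolute value at most $D+1$. Choose a smallest sub-multiset $\alpha_1,\dots,\alpha_q$ of these labels with sum $\sigma$. No nonempty part of it sums to zero.

We claim that $q\le2(t+D+1)$. In $\mathbb Z_2$ we have $q\le1$. In $\mathbb Z$ we use a standard ordering argument. Start from zero, and always add a remaining term whose sign points towards $\sigma$. Such a term exists because the remaining terms sum to the missing amount. The $q+1$ partial sums are distinct and stay within distance $\max(t+1,D+1)$ of $\sigma$. This proves the claim.

Put $k=k(t)$ and $K_0=R$. For $i=1,\dots,q$, apply Lemma 9 to $K_{i-1}$, and look for a cell $P_i$ with label $\alpha_i$ that is disjoint from $K_{i-1}^+$. If there is one, put $K_i=K_{i-1}\cup P_i$. This set is linked and satisfies $d(K_i)\le t+iD$. Since $t+qD\le k$, Lemma 9 applies at every step. There are two outcomes.

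*All cells are found.* Then $w(V\setminus K_q)=\sigma-\sum_i\alpha_i=0$ and $d(K_q)\le k\le g(t)$. We stop with $K=K_q$.

*Step $i$ fails.* Then every cell with label $\alpha_i$ meets $K_{i-1}^+$. By Claim 8, $K_{i-1}^+$ lies in a linked block $R'$ with $d(R')\le(D+1)k4^k=g(t)$. This block contains $R$ and all cells with label $\alpha_i$. We start a new round with $R'$ and the bound $g(t)$.

Initially, at most $2D+3$ distinct labels occur outside $R$. Every failure reduces this number. It never reaches zero, because $R$ is small. So there are at most $2D+3$ rounds, and all cut bounds used above are at most $h(b)\le c$. ∎

### 3.3 Recolouring the Rest

Let $K$ be linked with $2d(K)\le c$, and let $H=G-K$. We write $d_H(U)$ for the size of a cut in $H$. For $v\notin K$, let $\beta(v)$ be the sum of $x$ over those half-edges at $v$ whose edge leads to $K$. These values are fixed once we keep $x$ on $K$. The vertex $v$ is then balanced if and only if exactly
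$$f(v)=\tfrac12\big(\deg_H(v)-\beta(v)\big)$$
of its half-edges in $H$ have value $+1$. This number is an integer because $\deg_G(v)$ is even.

Let $U\subseteq V\setminus K$ with $|U|\le s$. Then $K\cup U$ is small, so $d(K)\le d(K\cup U)=d(K)-e(K,U)+d_H(U)$. Therefore
$$|\beta(U)|\le e(K,U)\le d_H(U).\tag{2}$$
In particular, $0\le f(v)\le\deg_H(v)$.

**Lemma 11.** *If all edges of $H$ are negative and $y(V\setminus K)=0$, then $K$ is completable.*

*Proof.* A colouring of $H$ is an orientation, with the value $+1$ at the head of each edge. So we need an orientation with in-degrees $f$. For every $U\subseteq V\setminus K$,
$$f(U)-e(U)=\tfrac12\big(d_H(U)-\beta(U)\big).$$
The two halves of an edge of $H$ cancel in $x$. Hence $\beta(V\setminus K)=2y(V\setminus K)=0$, which is the equality in Hakimi's theorem.

Suppose that $|\beta(U)|>d_H(U)$ for some $U$. The same holds for the complement of $U$ in $H$, so we may assume that $U$ is small. Then $d_H(U)<e(K,U)\le d(K)$, and thus $d(U)<2d(K)\le c$. So $|U|\le s$, which contradicts (2). ∎

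For arbitrary signs, we either succeed or come close to the situation of Lemma 11.

**Lemma 12.** *Suppose that $G$ is $4$-edge-connected, $K\ne\emptyset$, and $y(V\setminus K)$ is even. If $K$ is not completable, then there is a small set $Z$ with $d(Z)\le(D+3)d(K)$ such that, after switching some vertices, all edges of $G-Z$ are negative.*

*Proof.* Replace each positive edge of $H$ by a path with three edges, and each negative edge of $H$ by a path with four edges. This turns $H$ into a simple graph $H^*$, and $G$ into a graph $G^*$. Put $\beta=0$ and $f=1$ at the new vertices. An edge set with degree one at the new vertices alternates along each path. Such edge sets therefore correspond to the colourings of $H$. As $K$ is not completable, $H^*$ has no $f$-factor.

The edge set that corresponds to $x$ has degree $f(v)+y(v)$ at every old vertex $v$. Hence $f(V(H^*))\equiv y(V\setminus K)\equiv0\pmod2$. By Tutte's theorem, there are $S$ and $T$ with $\delta(S,T)\le-2$.

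In the next two displays, edges are counted in $G^*$, and $Q$ ranges over the components of $H^*-(S\cup T)$. Let $o(Q)=1$ if $Q$ is odd and $o(Q)=0$ otherwise. Let $d^*(Q)=e(Q,S\cup T)+e(Q,K)$ be the number of edges leaving $Q$. Substituting the definition of $f$ gives
$$\delta(S,T)=e(S)+e(T)+\tfrac12\big(\beta(T)-\beta(S)\big)+\sum_Q\Big(\tfrac12e(Q,S\cup T)-o(Q)\Big).$$
Moreover, $\beta(S)-\beta(T)\le e(K,S\cup T)=d(K)-\sum_Qe(Q,K)$. Therefore
$$e(S)+e(T)+\sum_Q\Big(\tfrac12d^*(Q)-o(Q)\Big)\le\tfrac12d(K)-2.\tag{3}$$

Call $Q$ *trivial* if it contains no old vertex. Then $d^*(Q)=2$, so $Q$ contributes $0$ to (3) if it is odd and $1$ otherwise.

If $Q$ is not trivial, let $Q^\circ$ be its set of old vertices. It is a nonempty proper subset of $V$, so $d^*(Q)\ge d(Q^\circ)\ge4$. Thus $Q$ contributes at least $\frac12d^*(Q)-1\ge\frac14d^*(Q)\ge1$. In particular, all terms on the left of (3) are nonnegative.

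It follows that there are at most $d(K)/2$ nontrivial components, and that their values $d(Q^\circ)$ sum to at most $2d(K)$. Also, each of them satisfies $d(Q^\circ)<d(K)$. The set $V\setminus Q^\circ$ contains the linked set $K$ and has a smaller cut, so it is not small. Hence $Q^\circ$ is small, and $|Q^\circ|\le s$.

Call an edge of $H$ *bad* if its path contains an edge inside $S$, an edge inside $T$, or a trivial component that is not odd. By (3), at most $d(K)/2$ edges are bad. Let $Z$ consist of $K$, all sets $Q^\circ$, and one end of each bad edge. It is a union of at most $d(K)+1$ sets of size at most $s$, so it is small. Furthermore,
$$d(Z)\le d(K)+2d(K)+D\,d(K)/2\le(D+3)d(K).$$

Put $\tau=+1$ on $S$ and $\tau=-1$ on $T$. Let $uv$ be an edge of $G-Z$. Both of its ends lie in $S\cup T$, and it is not bad. Split its path at the vertices of $S\cup T$. Consider a piece with $\ell$ edges and ends $a$ and $a'$.

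- If $\ell=1$, then one end is in $S$ and the other is in $T$.
- If $\ell\ge2$, then the interior of the piece is an odd trivial component $Q$ with $f(Q)=\ell-1$. Hence $e(Q,T)\equiv\ell\pmod2$.

In both cases $\tau(a)\tau(a')=(-1)^\ell$. Multiplying over the pieces gives $\tau(u)\tau(v)=-1$ if $uv$ is positive, and $\tau(u)\tau(v)=+1$ if $uv$ is negative. Switching the old vertices in $T$ therefore makes all edges of $G-Z$ negative. ∎

### 3.4 Proof of the Balancing Lemma

*Proof of Lemma 6.* We use induction on the number $n$ of vertices. If $n\le N$, take $K=V$. If $y(V)$ is even, take $K=\emptyset$ by Lemma 5. So assume that $n>N$ and that $y(V)$ is odd.

*Case 1: some set $U$ has $d(U)=2$.* We may assume $|U|\le s$. Split the two cut edges into their halves, and join the two halves on each side to form a new edge. Give each new edge the sign that agrees with $x$.

We obtain signed graphs $G_1$ on $V\setminus U$ and $G_2$ on $U$. Both are Eulerian, since every component of either side sends at least two edges across the cut. The colouring $x$ restricts to both, with unchanged excesses.

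Suppose that $y(V\setminus U)$ is even. By Lemma 5, $G_1$ has a colouring that balances all vertices. Either this colouring or its negation agrees with $x$ on the new edge. Combining it with $x$ on $U$ shows that $U$ is completable.

Otherwise $y(U)$ is even. The graph $G_1$ is $(s,c)$-edge-unbreakable. Indeed, every cut of $G_1$ extends to a cut of $G$ of the same size, by putting $U$ on the side of one end of the new edge. By induction, $G_1$ has a completable set $K$ with $|K|\le N$. Let $x_1$ be a colouring that shows this. On the two halves of the new edge, $x_1$ equals $\varepsilon x$ for some $\varepsilon\in\{+1,-1\}$.

By Lemma 5, $G_2$ has a colouring $x_2$ that balances all vertices. After negating it if necessary, it equals $\varepsilon x$ on the new edge of $G_2$. Together, $x_1$ and $x_2$ form a colouring of $G$. So $K$ is completable in $G$.

*Case 2: $G$ is $4$-edge-connected.* Apply Lemma 10 with $Z=\emptyset$, $b=0$ and $w=y\bmod2$. We obtain a linked set $K$ with $d(K)\le h(0)$ and $y(V\setminus K)$ even. It is nonempty because $y(V)$ is odd, and it has at most $s$ vertices. If it is completable, we are done.

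Otherwise, Lemma 12 gives a small set $Z$ with $d(Z)\le b:=(D+3)h(0)$. Switching does not change which sets are completable, so we may assume that all edges of $G-Z$ are negative. Let $y$ now denote the excess after switching.

For $U\subseteq V\setminus Z$, the edges inside $U$ contribute nothing to $y(U)$. Hence $|y(U)|\le d(U)/2$. Lemma 10 with $w=y$ gives a linked set $K'\supseteq Z$ with $d(K')\le h(b)=c/2$ and $y(V\setminus K')=0$. It has at most $s$ vertices, and it is completable by Lemma 11. ∎

### 3.5 Algorithm

Let $\Gamma$ be a finite set of central relations. For each of them, fix a set $C$ as in the definition of centrality. Recall that a vertex is exceptional in an assignment if its weight is not in its set $C$. Let $D$ be the largest arity in $\Gamma$ plus two. Let $c$, and $N$ for a given $s$, be as in Lemma 6.

**Lemma 13.** *If a connected $(s,c)$-edge-unbreakable instance has a solution, then it has one with at most $N$ exceptional vertices.*

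*Proof.* Add an auxiliary loop at every vertex with $C=\{d/2-1,d/2+1\}$, and regard all edges as positive. We identify the values $1$ and $0$ with $+1$ and $-1$. The loops change no cut, and all degrees are at most $D$. If a vertex of even degree is balanced in the new graph, then its weight on the original half-edges lies in $C$. So it is satisfied and is not exceptional.

Suppose that there are vertices of odd degree. Join each of them to a new vertex $z$. If necessary, add a loop at $z$ to make the number of edges even. The constant colouring then has even total excess, so Lemma 5 balances all vertices. An original vertex of odd degree $d$ gets weight $(d\pm1)/2$. This is a solution without exceptional vertices.

If all degrees are even, extend a given solution arbitrarily to the auxiliary loops and apply Lemma 6. The vertices of the completable set keep their tuples, and all other vertices are balanced. ∎

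**Theorem 1.** *For every finite set $\Gamma$ of central relations, $\mathrm{Factor}(\Gamma)$ is in P.*

*Proof.* Encode an instance $G$ as a structure with one node for each vertex and one node for each half-edge. A half-edge is adjacent to its vertex and to its partner. Distinguished sets record the relation at each vertex and the number of each half-edge.

Since $\Gamma$ is finite, a monadic second-order formula $\psi$ expresses that a structure encodes an instance with a solution. It states that the encoding is valid, and that some set of half-edges is closed under taking partners and satisfies every vertex. Let $s$ be the number that [17] provides for $\psi$ and $c$. It suffices to decide $\psi$ in polynomial time on $(s,c)$-unbreakable structures. Increasing $s$ only enlarges this class, so we may assume $s\ge1$.

Given such a structure, we first check that it encodes an instance $G$. Then $G$ is $(s,c)$-edge-unbreakable, because removing one half of each edge of a cut separates its two sides. The same holds for every component of $G$. For each component, we do the following.

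1. Try every set $K$ of at most $N$ vertices, and every assignment to the edges incident with $K$ that satisfies the vertices of $K$.
2. Delete $K$. Give each remaining vertex its set $C$, shifted down by the number of its deleted edges that have value $1$.
3. Decide the resulting general factor problem by the algorithm of Cornuéjols. It has no long gaps.

We accept if every component has a successful trial. A successful trial gives a solution of the component. Conversely, if the component has a solution, then some trial succeeds by Lemma 13. There are $O(n^N)$ trials, and $N$ depends only on $\Gamma$. ∎

## 4 NP-Hardness in the Remaining Cases

### 4.1 Gadgets

An *open instance* may contain half-edges without a partner. Their values can be chosen freely. Such half-edges can be removed by joining copies of the instance, which is a standard trick (see [7]). The following version preserves simplicity.

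**Lemma 14.** *An open instance can be transformed in polynomial time into an equivalent ordinary instance. Simple instances remain simple.*

*Proof.* Let $a$ be the largest arity in $\Gamma$. Take one copy of the instance for each $z\in\{0,1\}^a$. If the $i$-th half-edge of $v$ has no partner, join its copies in $z$ and $z'$ whenever $z$ and $z'$ differ exactly in coordinate $i$. This creates no loops or parallel edges. A solution of the open instance can be used in all copies. A solution of the new instance restricts to a solution of each copy. ∎

A *gadget* is an open instance in which some unpaired half-edges are designated as *terminals*. It *realizes* the relation formed by the values of the terminals in its solutions. A realized relation can be used in open instances as if it belonged to $\Gamma$. We write $\mathrm{EQ}_j$ for the constraint $(j,\{0,j\})$, and $\mathrm{NE}$ for $(2,\{1\})$.

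**Lemma 15.** *If some instance has no solution, then $\Gamma$ realizes $\mathrm{NE}$ or both constants. If the instance is simple, then so are the gadgets.*

*Proof.* Split the edges into unpaired half-edges, one edge after another. When all edges are split, there is a solution, since the constraints are nonempty. Stop as soon as a solution exists, and make the halves of the last split edge the terminals.

No solution gives the terminals equal values, for it would have been a solution one step earlier. So the gadget realizes a nonempty subset of $\{01,10\}$. Either this is $\mathrm{NE}$, or one terminal is always $0$ and the other is always $1$. ∎

The next lemma is the classical use of a long gap [5, 8].

**Lemma 16.** *A constraint with a long gap and both constants realize $\mathrm{EQ}_3$.*

*Proof.* Let $(d,B)$ be the constraint, and let $b$ and $b+j$, with $j\ge3$, be consecutive elements of $B$. Force $b$ half-edges to $1$ and $d-b-j$ half-edges to $0$. The remaining ones realize $\mathrm{EQ}_j$. Choose three of them as terminals. ∎

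**Lemma 17.** *A degree constraint that is not central and $\mathrm{NE}$ realize $\mathrm{EQ}_3$ or both constants.*

*Proof.* Let $(d,B)$ be the constraint, and put $j=\min_{b\in B}|2b-d|$. Then $j\ge1$, and $d-j$ is even. Group $d-j$ half-edges into pairs, and connect the two members of each pair through $\mathrm{NE}$. These half-edges always contribute exactly $(d-j)/2$.

By the choice of $j$, the remaining $j$ half-edges realize a constraint $(j,B')$ with $\emptyset\ne B'\subseteq\{0,j\}$. If $|B'|=1$, we obtain one constant, and $\mathrm{NE}$ gives the other. Otherwise $B$ contains both $(d-j)/2$ and $(d+j)/2$. Since $(d,B)$ is not central, $j\ge3$, and we obtain $\mathrm{EQ}_3$. ∎

### 4.2 The Dichotomy

*Proof of Theorem 2.* The problem is in NP. It is trivial in case (a). It is in P by Cornuéjols' theorem in case (b), by Schaefer's theorem in case (c), and by Theorem 1 in case (d).

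Assume that none of the four conditions holds. By Lemma 15, $\Gamma$ realizes a set $\Gamma'$ that consists either of both constants or of $\mathrm{NE}$. In the first case, Lemma 16 gives $\mathrm{EQ}_3$. In the second case, Lemma 17 gives $\mathrm{EQ}_3$, either directly or through Lemma 16. Chains of $\mathrm{EQ}_3$ realize $\mathrm{EQ}_j$ for every $j\ge1$, with size $O(j)$.

The set $\Gamma\cup\Gamma'$ is not Schaefer. Some relation of $\Gamma'$ excludes the all-zero tuple, and some relation of $\Gamma'$ excludes the all-one tuple. Satisfiability over $\Gamma\cup\Gamma'$ is therefore NP-complete.

Given a formula, take a vertex or gadget for each constraint. For each variable with $j$ occurrences, connect the corresponding half-edges to a gadget for $\mathrm{EQ}_j$. The resulting open instance has a solution if and only if the formula is satisfiable. Lemma 14 completes the reduction.

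Now consider simple graphs. Assume that (b), (c) and (d) fail, and that some simple instance has no solution. Then the multigraph problem is NP-complete, as we have just shown. Moreover, the gadgets of Lemma 15 are simple. We obtain a simple gadget for $\mathrm{EQ}_2$ in one of two ways.

- If we have $\mathrm{NE}$, connect two copies in series.
- If we have the constants, use Lemma 16 with a separate constant gadget for each forced half-edge, and keep two terminals.

Replace every edge of a multigraph instance by two new copies of this gadget in series. The result is an equivalent simple open instance, and Lemma 14 applies again. ∎

*Proof of Corollary 3.* If one of the three conditions fails, we are in case (b), (d) or (a) of Theorem 2. Assume that all three hold. Then $0,r\notin B$, and it remains to show that $\{(r,B)\}$ is not Schaefer.

The coordinatewise AND of all tuples in the relation is invariant under permutations. So it has weight $0$ or $r$, and the relation is not closed under AND. The same argument applies to OR.

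Let $b\in B$ with $b\le r-2$. Take three tuples of weight $b$ that share $b-1$ ones and have their last one in three different positions. Their majority has weight $b-1$, and their sum modulo two has weight $b+2$. Choosing $b=\min B$ shows that the relation is not closed under majority. Choosing $b$ as the lower end of a long gap shows that it is not closed under the sum. ∎

### 4.3 Central Constraints of Unbounded Arity

*Proof of Theorem 4.* Let $\Gamma_0=\{(3,\{1\}),(4,\{0,4\})\}$. The first constraint is preserved by none of Schaefer's four operations. The second has a long gap and is not central. A vertex of degree three with a loop forces its other edge to $1$, so a vertex of degree three adjacent to three such vertices cannot be satisfied. By Theorem 2, $\mathrm{Factor}(\Gamma_0)$ is NP-complete.

*Transformation.* Given an instance, add a vertex $z$. Join every vertex of degree three to $z$ by seven edges, and give it the constraint $(10,\{1,5\})$. Join every vertex of degree four to $z$ by eight edges, and give it $(12,\{0,4,6\})$. The number of vertices of degree three was even, so $\deg(z)$ is even. If necessary, add a loop at $z$ to make $\deg(z)/2$ odd. Give $z$ the set $\{0,\deg(z)/2\}$. All constraints are now central.

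*Correctness.* A solution of the old instance extends by giving all new edges the value $0$. Conversely, consider a solution of the new instance. Apart from $z$, the vertices of odd weight are exactly those that had degree three. Their number is even, so the weight of $z$ is even, and hence zero. All new edges therefore have value $0$. The weights $5$ and $6$ cannot occur, and the old edges form a solution of the old instance. ∎

## 5 Conclusions

Every finite family of degree constraints gives a factor problem that is polynomial or NP-complete. Removing the constants adds two tractable cases: families whose instances always have a solution, and families of central constraints. Three questions remain.

Is condition (a) decidable, given $\Gamma$? When it holds, can a solution always be found in polynomial time?

Is there an explicit algorithm for central relations whose exponent does not depend on $\Gamma$? By Theorem 4, the running time cannot also be polynomial in the arities unless $\mathrm P=\mathrm{NP}$.

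Does the dichotomy extend to bipartite graphs with different families of constraints on the two sides? This setting contains satisfiability with symmetric constraints and any fixed number of occurrences per variable.

## References

1. S. Akbari and M. Kano. $\{k,r-k\}$-factors of $r$-regular graphs. *Graphs Combin.* 30, 2014.
2. M. Axenovich and J. Rollin. Brooks type results for conflict-free colorings and $\{a,b\}$-factors in graphs. *Discrete Math.* 338, 2015.
3. J.-Y. Cai, H. Guo and T. Williams. A complete dichotomy rises from the capture of vanishing signatures. *SIAM J. Comput.* 45, 2016.
4. J. Chen, Y. Liu and S. Lu. An improved parameterized algorithm for the minimum node multiway cut problem. *Algorithmica* 55, 2009.
5. G. Cornuéjols. General factors of graphs. *J. Combin. Theory Ser. B* 45, 1988.
6. M. Cygan, F. V. Fomin, Ł. Kowalik, D. Lokshtanov, D. Marx, M. Pilipczuk, M. Pilipczuk and S. Saurabh. *Parameterized Algorithms*. Springer, 2015.
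7. V. Dalmau and D. K. Ford. Generalized satisfiability with limited occurrences per variable: a study through delta-matroid parity. *MFCS*, 2003.
8. T. Feder. Fanout limitations on constraint systems. *Theoret. Comput. Sci.* 255, 2001.
9. R. E. Gomory and T. C. Hu. Multi-terminal network flows. *J. SIAM* 9, 1961.
10. H. Guo, P. Lu and L. G. Valiant. The complexity of symmetric Boolean parity Holant problems. *SIAM J. Comput.* 42, 2013.
11. S. L. Hakimi. On the degrees of the vertices of a directed graph. *J. Franklin Inst.* 279, 1965.
12. G. Istrate. Looking for a version of Schaefer's dichotomy theorem when each variable occurs at most twice. Technical report, University of Rochester, 1997.
13. A. Kazda, V. Kolmogorov and M. Rolínek. Even delta-matroids and the complexity of planar Boolean CSPs. *ACM Trans. Algorithms* 15, 2019.
14. S. Kolisetty, L. Le, I. Volkovich and M. Yannakakis. The complexity of finding $S$-factors in regular graphs. *FSTTCS*, 2019; ECCC TR19-040.
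15. J. Kratochvíl, P. Savický and Zs. Tuza. One more occurrence of variables makes satisfiability jump from trivial to NP-complete. *SIAM J. Comput.* 22, 1993.
16. C. Liu, B. Meng and J. Wang. A full complexity dichotomy for complex-valued Boolean Holant problems. arXiv:2610.00081, 2026.
17. D. Lokshtanov, M. S. Ramanujan, S. Saurabh and M. Zehavi. Reducing CMSO model checking to highly connected graphs. *ICALP*, 2018; arXiv:1802.01453.
18. L. Lovász. The factorization of graphs II. *Acta Math. Acad. Sci. Hungar.* 23, 1972.
19. D. Marx. Parameterized graph separation problems. *Theoret. Comput. Sci.* 351, 2006.
20. MIT Hardness Group, Z. Abel, E. D. Demaine, J. Diomidova, J. Li and Z. Zhou. Planar graph orientation frameworks, applied to KPlumber and polyomino tiling. arXiv:2603.03488, 2026.
21. J. Petersen. Die Theorie der regulären Graphs. *Acta Math.* 15, 1891.
22. T. J. Schaefer. The complexity of satisfiability problems. *STOC*, 1978.
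23. S. Shao and S. Živný. A strongly polynomial-time algorithm for weighted general factors with three feasible degrees. *ISAAC*, 2023; arXiv:2301.11761.
24. W. T. Tutte. The factors of graphs. *Canad. J. Math.* 4, 1952.
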